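\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\crk}{cr}
\DeclareMathO{\codim}{codim}
\DeclareMathOperator{\len}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The Cactus Rank of Forms of Even Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardi and Ranestad proved that a form of degree $2k$ in $n+1$ variables has cactus rank at most $\binom{n+k}{k}+\binom{n+k-1}{k-1}$. Whether a general form attains this bound when $n$ is large has been an open question. We show that it never does. For all $n,k\ge2$ the bound can be lowered by the largest integer $c$ with $c(c+1)/2\le n$. For large $n$ the new bound is optimal among natural apolar schemes, and it remains optimal if smoothable components are added to them.
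\end{abstract}

\subjclass[2020]{14N07, 13H10, 14C05}
\keywords{Cactus rank, Macaulay inverse systems, Artinian Gorenstein algebras, catalecticants}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the shortest finite schemes apolar to a complex form. The \emph{cactus rank} $\crk(F)$ of a form $F$ of degree $d$ in $n+1$ variables is the least length of a finite subscheme of the Veronese variety whose linear span contains $F$. Admitting only reduced schemes gives the Waring rank. The cactus rank was studied by Iarrobino and Kanev \cite{IK} under the name of scheme length. Its importance is due in part to the results of Buczy\'nska and Buczy\'nski \cite{BB} and of Ga{\l}\k{a}zka \cite{G}, according to which the usual determinantal equations of secant varieties also vanish on forms of small cactus rank. An upper bound for the cactus rank therefore limits what such equations can prove.

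By the Alexander--Hirschowitz theorem \cite{AH}, for fixed $d\ge3$ the Waring rank of a general form grows like $n^{d-1}$. Bernardi and Ranestad \cite{BR} discovered that the cactus rank is smaller for large $n$. They regarded a dehomogenization of $F$ as the Macaulay inverse system of a local Gorenstein algebra, and showed that the spectrum of this algebra is apolar to $F$. These \emph{natural apolar schemes} (see also \cite{BJMR}) give
\begin{equation}\label{BRbound}
\crk(F)\le
\begin{cases}
2\binom{n+k}{k} & \text{if } d=2k+1,\\[3pt]
\binom{n+k}{k}+\binom{n+k-1}{k-1} & \text{if } d=2k.
\end{cases}
\end{equation}
To our knowledge, for fixed $d$ and large $n$ this estimate has not been improved, and it has remained open whether a general form attains it.

We answer this question in the negative for every even degree $d\ge4$. Put
$$
c(n):=\max\Bigl\{c:\tbinom{c+1}{2}\le n\Bigr\}=\Bigl\lfloor\frac{\sqrt{8n+1}-1}{2}\Bigr\rfloor .
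$$
We prove that for $n,k\ge 2$ every form of degree $2k$ satisfies
\begin{equation}\label{newbound}
\crk(F)\le\binom{n+k}{k}+\binom{n+k-1}{k-1}-c(n).
\end{equation}
Thus the error in (\ref{BRbound}) tends to infinity with $n$. The gain comes from the choice of the point that supports the scheme. In even degree the middle catalecticant is a quadratic form, and $n$ parameters suffice to give it a kernel of dimension $c(n)$. We also show that, for large $n$, the right-hand side of (\ref{newbound}) is exactly the length of the shortest natural apolar scheme of a general form. We do not prove a matching lower bound for arbitrary schemes, so the exact cactus rank of a general form of even degree is not determined here.

The paper is organized as follows. In Section \ref{sect1} we recall the construction of natural apolar schemes, express their length through ranks of catalecticants (see Lemma \ref{length}), and state the main results (see Theorems \ref{upper} and \ref{sharp}).

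Inequality (\ref{newbound}) is proved in Section \ref{sect2}. We construct a single form for which the relevant degeneracy locus is cut out transversally at one point (see Proposition \ref{transversal}). It then follows that this locus is non-empty for every form.

In Section \ref{sect3} we establish the optimality statements. They rest on lower bounds for the codimension of the set of forms whose middle catalecticant has a given corank (see Proposition \ref{codim}). The standard description of tangent spaces to such sets is not sufficient for this purpose, and we combine it with a second-order condition.

\section{Natural apolar schemes and the main results}\label{sect1}

\subsection{Preliminaries}
Throughout the paper $n\ge2$, $k\ge2$ and $d=2k$. Let $V$ be a complex vector space of dimension $n+1$, let $\PP^n$ be the space of lines in $V$, and put $S:=\Sym V^*$. We regard a form $F\in\Sym^dV$ as a linear functional on $S_d$. In this way the $d$th powers correspond to evaluations at points. A subscheme $Z\subset\PP^n$ with homogeneous ideal $I_Z$ is \emph{apolar} to $F$ if $F$ vanishes on $(I_Z)_d$. Equivalently, $F$ lies in the linear span $\langle Z\rangle$ of the Veronese image of $Z$.

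Given $p\in\PP^n$, choose a basis $x_0,\dots,x_n$ of $V^*$ in which $p=[1:0:\dots:0]$, and put $P:=\CC[x_1,\dots,x_n]$. We use $P$ in two ways: as the subring of $S$ generated by the linear forms vanishing at $p$, and as the coordinate ring of the chart $x_0=1$. Set
$$
M_j:=\dim P_j=\binom{n+j-1}{j},\qquad N_j:=M_0+\dots+M_j=\binom{n+j}{j}.
$$
For $0\le j\le d$ define $F_j\in P_j^*$ by
$$
F_j(g):=F(x_0^{d-j}g).
$$
The functionals $F_0,\dots,F_d$ determine $F$ and can be prescribed arbitrarily. Up to the action of ${\rm GL}(n,\CC)$, the functional $F_d$ depends only on $F$ and $p$. We call it the \emph{leading part of $F$ at $p$}.

For $f\in P_d^*$ let $r_j(f)$ be the rank of the catalecticant pairing
$$
P_j\times P_{d-j}\to\CC,\qquad (u,v)\mapsto f(uv).
$$
Clearly, $r_j(f)=r_{d-j}(f)$. For $j=k$ the pairing is symmetric. Its kernel
$$
U(f):=\{u\in P_k: f(uP_k)=0\}
$$
has dimension $M_k-r_k(f)$, which we call the \emph{corank} of $f$.

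\subsection{The natural apolar scheme}
Let $F\ne0$. Denote by $\Lambda$ the linear functional on $P$ that equals $F_j$ on $P_j$ for $j\le d$ and vanishes in degrees greater than $d$. The ideal
$$
J:=\{g\in P:\Lambda(gP)=0\}
$$
is proper and contains $P_{d+1}$. It therefore defines a finite scheme $Z(F,p)\subset\PP^n$ supported at $p$. This is the \emph{natural apolar scheme} of $F$ at $p$, and $\Lambda$ is a Macaulay inverse system for its local ring.

We say that a finite scheme supported at one point has \emph{socle degree at most $d$} if the $(d+1)$st power of its maximal ideal is zero. The next lemma is essentially contained in \cite{BR} and \cite{BJMR}. We include the short proof in order to have the precise form needed below.

\begin{lemma}\label{length}
Let $F\neq0$ and $p\in\PP^n$.
\begin{enumerate}
\item[(i)] The scheme $Z(F,p)$ is apolar to $F$. It is contained in every scheme of socle degree at most $d$ that is supported at $p$ and apolar to $F$.
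\item[(ii)] One has
$$
2\sum_{j=0}^{k-1}r_j(F_d)+r_k(F_d)\le\len Z(F,p)\le 2N_{k-1}+r_k(F_d).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $G\in S_d$ and $g:=G(1,x_1,\dots,x_n)$, then $F(G)=\Lambda(g)$. Since $\Lambda(J)=0$, the scheme $Z(F,p)$ is apolar to $F$. Conversely, let $J'\supset P_{d+1}$ be the ideal of a scheme apolar to $F$, and take $g\in J'$. Deleting the terms of degree greater than $d$ from $g$ leaves an element of $J'$ and does not change $\Lambda(g)$. Homogenizing this element in degree $d$, we obtain $\Lambda(g)=0$. As $J'$ is an ideal, it follows that $J'\subset J$. This proves (i).

The length of $Z(F,p)$ equals the rank of the bilinear form $\Lambda(uv)$ on $P_0\oplus\dots\oplus P_d$. Divide its matrix into blocks indexed by pairs of degrees $(i,j)$. The blocks with $i+j>d$ vanish, and the block $(j,d-j)$ has rank $r_j(F_d)$. Reversing the order of the block columns gives a block triangular matrix, whose rank is at least $\sum_{j=0}^dr_j(F_d)$. This is the first inequality. For the second, delete the $N_{k-1}$ rows and the $N_{k-1}$ columns of degree less than $k$. This lowers the rank by at most $2N_{k-1}$, and all remaining blocks other than $(k,k)$ are zero.
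\end{proof}

In particular, part (i) shows that $Z(F,p)$ does not depend on the choice of coordinates.

\subsection{Statement of results}
Substituting $r_k(F_d)\le M_k$ in Lemma \ref{length} gives the even case of (\ref{BRbound}). We write the right-hand side of (\ref{newbound}) as
$$
B(n,k):=2N_{k-1}+M_k-c(n).
$$

\begin{theorem}\label{upper}
Let $n,k\ge2$. For every non-zero form $F$ of degree $2k$ in $n+1$ variables there is a point $p\in\PP^n$ such that $\len Z(F,p)\le B(n,k)$. In particular, $\crk(F)\le B(n,k)$, and no such form attains the bound {\rm(\ref{BRbound})}.
\end{theorem}

The improvement is already visible in a small number of variables.

\begin{corollary}
The cactus rank of a general quartic in eight variables is less than its Waring rank.
\end{corollary}

\begin{proof}
We have $B(7,2)=41$, whereas by \cite{AH} the Waring rank is $\lceil 330/8\rceil=42$.
\end{proof}

For comparison, (\ref{BRbound}) gives $44$ in this case. The second theorem shows that the correction term $c(n)$ is the best one obtainable from a natural apolar scheme, even with the help of additional points.

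\begin{theorem}\label{sharp}
Let $k\ge2$, and let $F$ be a general form of degree $d=2k$ in $n+1$ variables.
\begin{enumerate}
\item[(i)] If $n\ge8k^2$, then $\min_{p}\len Z(F,p)=B(n,k)$.
\item[(ii)] Let $n$ be sufficiently large in terms of $k$. Suppose that a scheme apolar to $F$ is the disjoint union of a scheme $Z_0$ of socle degree at most $d$ supported at one point and a smoothable finite scheme $Z'$, either of which may be empty. Then its length is at least $B(n,k)$.
\end{enumerate}
\end{theorem}

\section{Proof of the upper bound}\label{sect2}

In this section $c:=c(n)$. Note that $1\le c\le n-1$, since $n\ge2$. For $a\in\CC^n$ put $\partial_a:=\sum_i a_i\,\partial/\partial x_i$. Theorem \ref{upper} is a consequence of the following proposition.

\begin{proposition}\label{transversal}
There exist $f\in P_d^*$ of corank $c$ and $h\in P_{d-1}^*$ with the following property: every symmetric bilinear form on $U(f)$ is equal to
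$$
(u,v)\mapsto h\bigl(\partial_a(uv)\bigr)
$$
for some $a\in\CC^n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{upper}]
The pairs $(F,p)$ such that the leading part of $F$ at $p$ has corank at least $c$ form a Zariski closed subset of $\Sym^dV\times\PP^n$. Its projection $\Omega\subset\Sym^dV$ is therefore Zariski closed. By Lemma \ref{length} it suffices to prove that $\Omega=\Sym^dV$. We do this by showing that $\Omega$ has an interior point in the Euclidean topology.

For $a\in\CC^n$ let $p_a$ be the common zero of the linear forms $x_i+a_ix_0$, $i=1,\dots,n$. The middle catalecticant of the leading part of $F$ at $p_a$ is identified with the symmetric bilinear form
$$
q_{F,a}(u,v):=F\bigl((uv)(x_1+a_1x_0,\dots,x_n+a_nx_0)\bigr)
$$
on $P_k$. By Taylor's formula,
\begin{equation}\label{taylor}
q_{F,a}(u,v)=F_d(uv)+F_{d-1}\bigl(\partial_a(uv)\bigr)+O(|a|^2).
\end{equation}

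Take $f,h$ from Proposition \ref{transversal}, and choose $F^0$ with $F^0_d=f$ and $F^0_{d-1}=h$. Write $P_k=U(f)\oplus W$ and, with respect to this decomposition,
$$
q_{F,a}=\begin{pmatrix}\alpha&\beta\\ \beta^T&\delta\end{pmatrix}.
$$
At $(F^0,0)$ the blocks $\alpha$ and $\beta$ vanish and $\delta$ is invertible. Near this point we can therefore define the symmetric $c\times c$ matrix
$$
\sigma(F,a):=\alpha-\beta\delta^{-1}\beta^T,
$$
and $q_{F,a}$ has corank $c$ whenever $\sigma(F,a)=0$. We have $\sigma(F^0,0)=0$. The differentials of $\sigma$ and $\alpha$ at $(F^0,0)$ coincide, because $\beta$ vanishes there. Hence, by (\ref{taylor}) and Proposition \ref{transversal}, the differential of $\sigma$ with respect to $a$ maps $\CC^n$ onto the space of symmetric $c\times c$ matrices. By the implicit function theorem, the equation $\sigma(F,a)=0$ has a solution $a$ for every $F$ close to $F^0$. All such $F$ lie in $\Omega$, as required.
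\end{proof}

It remains to prove Proposition \ref{transversal}. We show separately that a general $c$-dimensional subspace of $P_k$ admits a suitable $f$ and a suitable $h$.

\subsection{Prescribing the kernel}

\begin{lemma}\label{kernel}
A general $c$-dimensional subspace $U\subset P_k$ is equal to $U(f)$ for some $f\in P_d^*$.
\end{lemma}

\begin{proof}
Since $c\le n-1$, Bertini's theorem shows that $U$ cuts out a non-empty reduced complete intersection $X\subset\PP^{n-1}$. The homogeneous ideal of $X$ is generated by $U$, so a form of degree $k$ vanishes on $X$ if and only if it belongs to $U$. We can thus find points $z_1,\dots,z_{M_k-c}$ of the affine cone over $X$ whose evaluation functionals form a basis of $(P_k/U)^*$. Put $f(g):=\sum_ig(z_i)$. Then $f(uv)=\sum_iu(z_i)v(z_i)$, and the kernel of this bilinear form is $U$.
\end{proof}

\subsection{Transversality and the proof of Proposition \ref{transversal}}
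Let $e_1,\dots,e_n$ be the standard basis of $\CC^n$, and define $h\in P_{d-1}^*$ by
$$
h(g):=g(e_1)+\dots+g(e_c).
$$

\begin{lemma}\label{gradient}
For general $u_1,\dots,u_c\in P_k$ the $\binom{c+1}{2}$ linear functions
$$
a\mapsto h\bigl(\partial_a(u_iu_j)\bigr),\qquad 1\le i\le j\le c,
$$
on $\CC^n$ are linearly independent.
\end{lemma}

\begin{proof}
Linear independence is a Zariski open condition, so one example is enough. As $c+\binom c2\le n$, we can pick distinct variables $y_{ij}$, $1\le i<j\le c$, among $x_{c+1},\dots,x_n$. Put
$$
u_j:=x_j^k+\sum_{i<j}x_i^{k-1}y_{ij},\qquad j=1,\dots,c.
$$
Then $u_j(e_i)=\delta_{ij}$ for $i,j\le c$. By the product rule, the linear function corresponding to the pair $(i,j)$ is
$$
(du_j)_{e_i}+(du_i)_{e_j}.
$$
For $i=j$ this equals $2k\,dx_i$. For $i<j$ we have $(du_j)_{e_i}=dy_{ij}$ and $(du_i)_{e_j}=0$, because $k\ge2$. The differentials $dx_1,\dots,dx_c$ and $dy_{ij}$ are linearly independent, and the lemma follows.
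\end{proof}

\begin{proof}[Proof of Proposition \ref{transversal}]
Choose $u_1,\dots,u_c$ so general that Lemma \ref{gradient} holds for them and Lemma \ref{kernel} holds for their span $U$. Take $f$ with $U(f)=U$. By Lemma \ref{gradient}, the matrix $\bigl(h(\partial_a(u_iu_j))\bigr)$ runs through all symmetric $c\times c$ matrices as $a$ runs through $\CC^n$.
\end{proof}

\section{Optimality of the bound}\label{sect3}

The passage from a fixed point $p$ to all points of $\PP^n$ uses the following count of dimensions.

\begin{lemma}\label{avoid}
Let $Y\subset P_d^*$ be a closed ${\rm GL}(n,\CC)$-invariant subset of codimension greater than $n$. If $F$ is general, then at no point of $\PP^n$ does the leading part of $F$ belong to $Y$.
\end{lemma}

\begin{proof}
For each $p$ the map $F\mapsto F_d$ is linear and surjective. Hence the pairs $(F,p)$ with leading part in $Y$ form a set of dimension at most $\dim\Sym^dV+n-\codim Y$. This set cannot dominate $\Sym^dV$.
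\end{proof}

\subsection{Degeneracy loci of catalecticants}
We apply Lemma \ref{avoid} to the closed invariant sets
$$
\begin{aligned}
Y_\gamma&:=\{f\in P_d^*:\dim U(f)\ge\gamma\},\\
Y'&:=\{f\in P_d^*: r_j(f)<M_j\text{ for some }j<k\}.
\end{aligned}
$$

\begin{proposition}\label{codim}
The following estimates hold in $P_d^*$:
\begin{enumerate}
\item[(i)] $\codim Y'\ge M_{k+1}-M_{k-1}+1$;
\item[(ii)] $\codim Y_\gamma\ge\gamma^2/4^k$ for $0\le\gamma\le M_k$;
\item[(iii)] $\codim Y_{c(n)+1}>n$ if $n\ge8k^2$.
\end{enumerate}
\end{proposition}

For (ii) and (iii) we need a lemma on tangent spaces. Its first assertion is standard (see \cite{IK}). For subspaces $U,U'\subset P$ we denote by $UU'$ the span of all products $uu'$.

\begin{lemma}\label{tangent}
Let $Y\subset P_d^*$ be an irreducible subvariety and $f$ a general point of $Y$. Put $U:=U(f)$, and let $T\subset P_d^*$ be the tangent space to $Y$ at $f$.
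\begin{enumerate}
\item[(i)] Every element of $T$ vanishes on $UU$. In particular, $\codim Y\ge\dim UU$.
\item[(ii)] Suppose that $u_1,\dots,u_s\in U$ satisfy $u_1^2+\dots+u_s^2=0$, and let $U'$ be their span. Then
$$
\codim Y\ge\dim U'P_k-\frac{sM_k}{2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Near $f$ the variety $Y$ is smooth and the corank is constant, so the kernels form a holomorphic vector bundle. Given $\dot f\in T$, choose a holomorphic arc $f_t$ in $Y$ with $f_0=f$ and velocity $\dot f$. Every $u\in U$ extends to a holomorphic arc
$$
u(t)=u+t\dot u+O(t^2),\qquad u(t)\in U(f_t).
$$
For $u,v\in U$ we then have
\begin{equation}\label{second}
f_t(uv)=f_t\bigl((u-u(t))(v-v(t))\bigr)=t^2f(\dot u\dot v)+O(t^3).
\end{equation}
The terms of first order in $t$ give $\dot f(uv)=0$, which proves (i).

Differentiating the identity $f_t(u(t)w)=0$, we get
\begin{equation}\label{first}
f(\dot uw)=-\dot f(uw)\qquad\text{for all }w\in P_k.
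\end{equation}
Thus the class of $\dot u$ in $Q:=P_k/U$ is determined by $\dot f$ and depends on it linearly. This defines a linear map
$$
\varphi\colon T\to Q^{\oplus s},\qquad \dot f\mapsto(\dot u_1,\dots,\dot u_s).
$$
By (\ref{first}), the kernel of $\varphi$ consists of the elements of $T$ that vanish on $U'P_k$. Consequently,
$$
\dim\varphi(T)\ge\dim U'P_k-\codim Y.
$$
On the other hand, $\sum_if_t(u_i^2)=0$ for all $t$, and the terms of second order in (\ref{second}) give $\sum_if(\dot u_i^2)=0$. Since $f$ induces a non-degenerate quadratic form on $Q$, this says that $\varphi(T)$ is isotropic for a non-degenerate quadratic form on $Q^{\oplus s}$. Hence $\dim\varphi(T)\le sM_k/2$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{codim}]
(i) If $f\in Y'$, then $f(gP_{d-j})=0$ for some $j<k$ and some non-zero $g\in P_j$. Multiplying $g$ by $x_1^{k-1-j}$, we may assume that $j=k-1$. For fixed $g$ this imposes $M_{k+1}$ independent linear conditions on $f$. Up to scale, $g$ depends on $M_{k-1}-1$ parameters, which gives the estimate.

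(ii) Apply Lemma \ref{tangent}(i) to an irreducible component of $Y_\gamma$. With respect to any monomial order, the elements of $U$ have at least $\gamma$ distinct initial monomials. The product of any two of them is the initial monomial of an element of $UU$. A monomial of degree $2k$ is an ordered product of two monomials of degree $k$ in at most $\binom{2k}{k}\le4^k$ ways. Therefore $\dim UU\ge\gamma^2/4^k$.

(iii) Write $c=c(n)$, and suppose that an irreducible component $Y$ of $Y_{c+1}$ has codimension at most $n$. Let $f$ and $U$ be as in Lemma \ref{tangent}, and choose a subspace $U_1\subset U$ of dimension $c+1$. Then
$$
\dim U_1U_1\le n<\binom{c+2}{2}=\dim\Sym^2U_1.
$$
Hence the multiplication map $\Sym^2U_1\to P_d$ has a non-zero element in its kernel. Diagonalizing this element, we obtain linearly independent forms $u_1,\dots,u_s\in U$ with $\sum_iu_i^2=0$ and $1\le s\le c+1\le n$. Let $U'$ be their span.

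By Macaulay's theorem (see \cite{BH}, Section 4.2), among all $s$-dimensional subspaces of $P_k$ the lexicographic segment generates an ideal of least dimension in every degree. Since $s\le n$, this segment is spanned by $x_1^{k-1}x_1,\dots,x_1^{k-1}x_s$. Sorting the monomials of degree $k+1$ in the ideal $(x_1,\dots,x_s)$ by the first variable occurring in them, we find
$$
\dim U'P_k\ge\sum_{i=0}^{s-1}\dim\CC[x_{i+1},\dots,x_n]_k\ge\sum_{i=0}^{s-1}(M_k-iM_{k-1}).
$$
The last sum equals $sM_k-\binom s2M_{k-1}$. The assumption $n\ge8k^2$ gives
$$
s-1\le c\le\sqrt{2n}\le\frac{n}{2k},
$$
and we also have $M_{k-1}=kM_k/(n+k-1)\le kM_k/n$. It follows that $\dim U'P_k\ge3sM_k/4$. Lemma \ref{tangent}(ii) now yields
$$
n\ge\codim Y\ge\frac{sM_k}{4}\ge\frac{n(n+1)}{8},
$$
which is impossible because $n\ge32$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
(i) For $n\ge8k^2$ we have
$$
M_{k+1}-M_{k-1}\ge M_{k+1}-M_k=\dim\CC[x_1,\dots,x_{n-1}]_{k+1}>n.
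$$
By Proposition \ref{codim} and Lemma \ref{avoid}, the leading part of a general $F$ at every point $p$ lies neither in $Y'$ nor in $Y_{c(n)+1}$. In other words,
\begin{equation}\label{generic}
r_j(F_d)=M_j\quad\text{for }j<k,\qquad r_k(F_d)\ge M_k-c(n).
\end{equation}
Lemma \ref{length}(ii) then gives $\len Z(F,p)\ge B(n,k)$ for all $p$. By Theorem \ref{upper}, equality holds for some $p$.

(ii) Let $\Sigma_s\subset P_d^*$ be the closure of the set of sums of $s$ evaluation functionals. It is invariant under ${\rm GL}(n,\CC)$, it has dimension at most $sn$, and $r_k\le s$ on it. We take $F$ so general that (\ref{generic}) holds at every point. We also require that the conclusion of Lemma \ref{avoid} hold for each of the finitely many sets
$$
\overline{Y'+\Sigma_s},\qquad\overline{Y_\gamma+\Sigma_s}\qquad(s<B(n,k),\ \gamma\le M_k)
$$
whose codimension is greater than $n$.

Assume that $Z_0\sqcup Z'$ is apolar to $F$ and has length less than $B(n,k)$. Let $p$ be the support of $Z_0$, or any point if $Z_0$ is empty, and put $s:=\len Z'$. Write $F=F^0+F'$ with $F^0\in\langle Z_0\rangle$ and $F'\in\langle Z'\rangle$. The span of a flat limit of finite schemes is contained in the limit of their spans. As $Z'$ is smoothable, $F'$ is therefore a limit of sums of $s$ powers of linear forms. Taking leading parts at $p$, we obtain
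$$
F_d=f+f',\qquad f:=F^0_d,\quad f'\in\Sigma_s.
$$
Lemma \ref{length} applied to $F^0$ gives
\begin{equation}\label{short}
s+2\sum_{j=0}^{k-1}r_j(f)+r_k(f)<2N_{k-1}+M_k-c(n).
\end{equation}
This also holds, trivially, when $F^0=0$.

By (\ref{generic}) we have $s+r_k(f)\ge r_k(F_d)\ge M_k-c(n)$, so (\ref{short}) forces $f\in Y'$. Then $F_d\in Y'+\Sigma_s$. By the choice of $F$ and Proposition \ref{codim}(i),
$$
M_{k+1}-M_{k-1}+1-sn\le n.
$$
For large $n$ this implies
\begin{equation}\label{slarge}
s\ge\frac{n^k}{2(k+1)!}\ge4N_{k-1}.
\end{equation}

Next, let $\gamma:=M_k-r_k(f)$ be the corank of $f$. Inequalities (\ref{short}) and (\ref{slarge}) give $\gamma>s-2N_{k-1}\ge s/2$. Since $F_d\in Y_\gamma+\Sigma_s$, the choice of $F$ and Proposition \ref{codim}(ii) yield
$$
\frac{s^2}{4^{k+1}}-sn\le n.
$$
Hence $s\le2\cdot4^{k+1}n$. As $k\ge2$, this contradicts (\ref{slarge}) for large $n$, and the proof is complete.\qed

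\subsection{The remaining gap}
The middle catalecticant of a general $F\in\Sym^{2k}V$ has rank $N_k$, and this rank is a lower bound for the cactus rank (see \cite{IK}). Together with Theorem \ref{upper}, this gives
$$
N_k\le\crk(F)\le N_k+N_{k-1}-c(n)
$$
for general $F$. By Theorem \ref{sharp}, for large $n$ an apolar scheme of length less than $B(n,k)$ would need either two non-smoothable components or a non-smoothable component of socle degree greater than $2k$. Our arguments do not exclude such schemes.

\begin{question}
Is the cactus rank of a general form of degree $2k$ in $n+1$ variables equal to $B(n,k)$ for all sufficiently large $n$?
\end{question}

\begin{thebibliography}{BJMR}

\bibitem[AH]{AH} J. Alexander and A. Hirschowitz, Polynomial interpolation in several variables, \emph{J. Algebraic Geom.} 4 (1995), 201--222.

\bibitem[BJMR]{BJMR} A. Bernardi, J. Jelisiejew, P. Macias Marques and K. Ranestad, On polynomials with given Hilbert function and applications, \emph{Collect. Math.} 69 (2018), 39--64.

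\bibitem[BR]{BR} A. Bernardi and K. Ranestad, On the cactus rank of cubic forms, \emph{J. Symbolic Comput.} 50 (2013), 291--297.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, Cambridge, 1993.

\bibitem[BB]{BB} W. Buczy\'nska and J. Buczy\'nski, Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes, \emph{J. Algebraic Geom.} 23 (2014), 63--90.

\bibitem[G]{G} M. Ga{\l}\k{a}zka, Vector bundles give equations of cactus varieties, \emph{Linear Algebra Appl.} 521 (2017), 254--262.

\bibitem[IK]{IK} A. Iarrobino and V. Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Mathematics 1721, Springer-Verlag, Berlin, 1999.

\end{thebibliography}

\end{document}
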